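\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gr}{G_{\rm rel}}
\newcommand{\bchi}{\bar\chi}

\title{Casimir energy through transfer operators for arbitrary static backgrounds, and a long-range force along the sine-Gordon wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{TGTG} formula for the vacuum interaction energy of a scalar field is proved for two stable bodies of any shape, with any local self-adjoint boundary conditions, in any static background. The only geometric requirement is a compact gap separating the bodies. The background need not be weak, transparent, planar or asymptotically flat. The formula is then applied to two finite bodies, such as $\delta\delta'$ plates, separated by a distance $d$ along a sine-Gordon domain wall. If each body pins the zero mode of the wall, the energy behaves as $-\pi/(8d\log^2d)$ at large $d$, although the field is massive in the bulk. This attractive law is independent of the shapes, couplings and orientations of the bodies. All its logarithmic corrections are fixed by one length per body.
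\end{abstract}

\section{Introduction}

Bodies placed in the vacuum of a quantum field shift its zero-point energy and therefore exert forces on each other \cite{Casimir}. The energy of each body is ultraviolet divergent, while the part due to their interaction is finite. The \textit{TGTG} formula \cite{KK06,KK08,EGJK} expresses this part through the Green's function $G$ of empty space and the transfer operator $T$ of each body taken alone.

Santamar\'ia-Sanz \cite{SS} proposed an extension of the formula to weak and transparent backgrounds, and worked it out for two infinite $\delta\delta'$ plates parallel to a sine-Gordon kink. That article points to the lack of a general formula in curved backgrounds, where scattering data may be unavailable. The closest subsequent and related results are of two kinds.
\begin{itemize}
\item For infinite plates in the kink background, exact formulas at fixed field mass were obtained for $\delta$ plates in \cite{MCS1} and for $\delta\delta'$ plates in \cite{CGMS}, where both attraction and repulsion were found. In \cite{MCS2} the zero mode of the kink was shown to enhance the interaction of distant plates. The decay is still exponential, $e^{-3d/2}$ in $3+1$ dimensions.
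\item For compact obstacles in Euclidean space, Hanisch, Strohmaier and Waters \cite{HSW} proved that the interaction energy is the trace of a trace-class operator and is given by a determinant. They treated Dirichlet conditions. Hofmann and Strohmaier \cite{HS} extended this to Neumann and transmission conditions on Lipschitz obstacles. These proofs rely on boundary layer operators.
\end{itemize}

The first objective of the present work is to remove the restrictions on both the background and the bodies. Theorem \ref{th:main} proves the \textit{TGTG} formula under locality and stability alone, with no use of scattering theory or of boundary regularity. The second objective is to study a configuration that planar formulas cannot describe: two finite bodies displaced \emph{along} the wall. Theorem \ref{th:wall} shows that the zero mode then replaces exponential screening by a universal power law with logarithmic corrections.

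Several ideas are borrowed. The definition of the energy as a relative trace is that of \cite{HSW}. Treating a body as a black box and gluing resolvents with cutoffs is standard in scattering theory \cite{SZ}, and determinants on a separating hypersurface appear in \cite{Carron}. Inverse logarithms are a known feature of two-dimensional scattering \cite{CD} and of the Casimir force between wires \cite{REJK}. Forces between inclusions have also been computed in effective theories of membranes and interfaces \cite{DSK,LOD}. Those works suggest the form of the law found here, which is derived below from the full three-dimensional problem with error bounds.

Section \ref{s:set} describes the backgrounds and bodies, and section \ref{s:green} constructs the transfer operators. The \textit{TGTG} formula is proved in section \ref{s:tgtg}, and the force along the wall is computed in section \ref{s:force}. Conclusions are drawn in section \ref{s:concl}. Two estimates are proved in the appendices. Units are such that $\hbar=c=1$.

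\section{Backgrounds, bodies and spectrum}\label{s:set}

Consider a static spacetime $\R\times M$ with metric $\mathcal N^2(-dt^2+g)$ and $\dim M=n$. A real scalar field has the action
\begin{equation}
\frac12\int dt\,d\mu\,\big(\dot\phi^2-|\nabla\phi|_g^2-V\phi^2\big),\qquad d\mu=\mathcal N^{n-1}d{\rm vol}_g ,
\end{equation}
where $V$ collects the mass, the curvature coupling and any external potential. The squared frequencies form the spectrum of a self-adjoint realization of
\[
\cL=-{\rm div}_\mu\nabla+V\qquad\text{in }L^2(M,\mu).
\]
The coefficients are assumed smooth. No condition is imposed on their size or their behaviour at infinity, and $M$ need not be complete.

The bodies occupy disjoint closed sets $\mathcal O_1,\mathcal O_2$. Put $X=M\setminus(\mathcal O_1\cup\mathcal O_2)$. A \emph{cutoff for body $j$} is a smooth function $\chi:M\to[0,1]$ that equals $1$ near $\mathcal O_j$, equals $0$ near the other body, and has $d\chi$ of compact support. Then $\bchi=1-\chi$ is a cutoff for the other body. We assume that a cutoff exists, which is automatic if one body is compact.

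Let $S\in\{0,1,2,12\}$ list the bodies present. The four configurations are described by self-adjoint operators $H_S$ in $L^2(M,\mu)$ with the following properties.
\begin{itemize}
\item[(H1)] $C_c^\infty(X)\subset D(H_S)$, and $H_S=\cL$ on this set.
\item[(H2)] Let $\chi$ be a cutoff for body $j$, and let that body be present in both $S$ and $S'$ or absent from both ($S=S'$ is allowed). If $u\in D(H_S)$, then $\chi u\in D(H_{S'})$ and $H_{S'}\chi u=\chi H_Su+[\cL,\chi]u$.
\item[(H3)] $H_0,H_1,H_2\ge0$.
\end{itemize}
The first two conditions say that each body acts only where it is located. When the bodies are defined by local modifications of the quadratic form of $H_0$ or of its domain, they follow from the Leibniz rule. This covers potentials, $\delta\delta'$ plates, and Dirichlet, Neumann, Robin, mixed or transmission conditions. The interior of an impenetrable body is kept in the Hilbert space with a decoupled positive operator, which cancels in what follows. Condition (H3) is stability of the vacuum. The mass is the same in all four configurations.

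Suppose that also $H_{12}\ge0$. We regularize the frequency $\omega$ by the bounded function $\omega_\Lambda=\frac2\pi\omega\arctan(\Lambda/\omega)$, which tends to $\omega$ as $\Lambda\to\infty$. The interaction energy is defined by
\begin{equation}\label{Edef}
E=\frac12\lim_{\Lambda\to\infty}\Tr\mathcal D_\Lambda,\qquad
\mathcal D_\Lambda=(\sqrt{H_{12}})_\Lambda-(\sqrt{H_1})_\Lambda-(\sqrt{H_2})_\Lambda+(\sqrt{H_0})_\Lambda .
\end{equation}
Bound states and continuum are both included in this definition.

\section{Green's function and transfer operators}\label{s:green}

For $\xi>0$ let $G_S=(H_S+\xi^2)^{-1}$. Only $G_0,G_1,G_2$ are used in this section. For a cutoff $\chi$ put $B=[\cL,\chi]$. This first-order operator is formally antisymmetric, and its coefficients are supported in the compact set $\supp d\chi$. Choose an open neighbourhood $U$ of that set with compact closure in $X$, and call it the \emph{gap}.

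By (H1), $(\cL+\xi^2)G_Sf=f$ in $X$. Thus $BG_S$ is bounded, and a difference of two Green's operators produces solutions of the homogeneous equation in $X$. The following estimate is proved in appendix \ref{a:gap}.

\begin{lemma}\label{l:gap}
Let $Y$ be a bounded operator whose range consists of solutions of $(\cL+\xi^2)u=0$ in $U$. For every $r>1$ the singular values of $BY$ satisfy
\[
s_k(BY)\le C_r\,e^{-c\xi}\,k^{-r}\,\|Y\|,\qquad k\ge1 .
\]
The constants $C_r$ and $c>0$ depend only on $r$, $\chi$ and the background in $U$.
\end{lemma}

Applying (H2) to $u=G_Sf$ gives
\begin{equation}\label{glue}
(H_{S'}+\xi^2)\chi G_S=\chi+BG_S,\qquad (H_{S'}+\xi^2)\bchi G_S=\bchi-BG_S .
\end{equation}
The first identity holds when $S,S'$ agree on the body selected by $\chi$, and the second when they agree on the other body.

Let $\chi_j$ be a cutoff for body $j$, and set $B_j=[\cL,\chi_j]$ and $D_j=G_0-G_j$. The second identity, with $S,S'\in\{0,j\}$, yields
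\begin{equation}\label{nil}
G_0B_jD_j=G_jB_jD_j=-\bchi_jD_j,\qquad\text{hence}\qquad D_jB_jD_j=0 .
\end{equation}
The \emph{transfer operator} of body $j$ is defined as
\begin{equation}\label{Tdef}
T_j=B_j(B_jD_j)^*,\qquad\text{that is,}\qquad T_j=-B_jD_jB_j\quad\text{on smooth functions}.
\end{equation}
The range of $(B_jD_j)^*$ consists of limits of solutions in the gap, hence of solutions. By Lemma \ref{l:gap}, $T_j$ is trace class, with $\|T_j\|_1\le Ce^{-c\xi}$ for $\xi\ge1$. It is self-adjoint, and its kernel is supported in $\supp d\chi_j\times\supp d\chi_j$. Equation \eqref{nil} and its adjoint give
\begin{equation}\label{LS}
G_0T_jG_0=\bchi_j\,(G_0-G_j)\,\bchi_j .
\end{equation}
This is the Lippmann--Schwinger equation outside $\supp\chi_j$. Thus $T_j$ is a one-body quantity that reproduces the field scattered by the body.

Choose $\chi_1,\chi_2$ with disjoint supports, for instance as suitable functions of a single cutoff, and define
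\begin{equation}
\Delta(\xi)=\det\big(1-T_1G_0T_2G_0\big).
\end{equation}
Taking adjoints and using cyclicity shows that $\Delta$ is real. For the rest of this section and the next, $\chi=\chi_1$, $B=B_1$ and
\begin{equation}
G_\pm=G_1\pm G_2,\qquad A=BG_- .
\end{equation}
The operator $A$ is trace class by Lemma \ref{l:gap}.

\begin{lemma}\label{l:det}
$\Delta=\det(1+BD_1BD_2)=\det(1+A)=\det(1-A)$.
\end{lemma}

\begin{proof}
Since $T_1\bchi_2=\bchi_2T_1=T_1$, equation \eqref{LS} gives $\Delta=\det(1-T_1D_2)=\det(1+N_1N_2)$, where $N_j=BD_j$. Both $N_j$ are trace class. They satisfy $N_j^2=0$ by \eqref{nil}, applied for $j=2$ with the cutoff $\bchi$. Therefore $\det(1\pm N_j)=1$. Now $A=N_2-N_1$, and
\[
(1+N_1)(1+A)(1-N_2)=1+N_1N_2 .
\]
This proves $\det(1+A)=\Delta$. Exchanging $N_1$ and $N_2$ gives the last equality.
\end{proof}

\section{Casimir energy and \textit{TGTG} formula}\label{s:tgtg}

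\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H3)}. Then $H_{12}\ge0$ if and only if $\Delta(\xi)>0$ for all $\xi>0$. In that case $\Gr=G_{12}-G_1-G_2+G_0$ is trace class and
\begin{equation}\label{trace}
\frac{d}{d\xi}\log\Delta=2\xi\Tr\Gr .
\end{equation}
Moreover, $\mathcal D_\Lambda$ converges in trace norm. Its limit equals $\sqrt{H_{12}}-\sqrt{H_1}-\sqrt{H_2}+\sqrt{H_0}$ on the common domain of these four operators, and
\begin{equation}\label{TGTG}
E=\frac1{2\pi}\int_0^\infty d\xi\,\log\det\big(1-T_1G_0T_2G_0\big).
\end{equation}
For every $\epsilon>0$ one has $|\log\Delta|\le C_\epsilon\,\xi^{-\epsilon}e^{-c\xi}$, with constants that depend only on $\epsilon$, $\chi$ and the background in the gap.
\end{theorem}

\begin{proof}
\emph{Step 1: gluing.} Put $s=\xi^2$ and $\sigma=2\chi-1$. Adding the two identities \eqref{glue} gives
\begin{equation}\label{param}
(H_{12}+s)(\chi G_1+\bchi G_2)=1+A,\qquad (H_0+s)(\chi G_2+\bchi G_1)=1-A .
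\end{equation}
If $\Delta(\xi)\ne0$, then $1+A$ is invertible by Lemma \ref{l:det}. The self-adjoint operator $H_{12}+s$ is then onto, hence invertible. This proves that positivity of $\Delta$ implies $H_{12}\ge0$.

From now on assume $H_{12}\ge0$. Equation \eqref{param} becomes
\begin{equation}\label{param2}
G_{12}(1+A)=\tfrac12(G_++\sigma G_-),\qquad G_0(1-A)=\tfrac12(G_+-\sigma G_-).
\end{equation}
Adding these two equations we obtain
\begin{equation}\label{Grel}
\Gr=(G_0-G_{12})A .
\end{equation}

\emph{Step 2: trace-norm bounds.} We have $\|G_S\|\le\xi^{-2}$. By \eqref{Grel} and Lemma \ref{l:gap},
\[
s_k(\Gr)\le\min\big\{2\xi^{-2},\ C_r\,\xi^{-4}e^{-c\xi}k^{-r}\big\}.
\]
For $\xi\le1$, use the first bound for $k\le\xi^{-2/r}$ and the second for larger $k$. This gives $\|\Gr\|_1\le C\xi^{-2-2/r}$. For $\xi\ge1$ use the second bound alone. After decreasing $c$,
\begin{equation}\label{tn}
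\|\Gr\|_1\le C_\epsilon\,\xi^{-2-\epsilon}e^{-c\xi}\qquad(\xi>0).
\end{equation}

\emph{Step 3: the trace identity where $\Delta\ne0$.} At such a point both $1\pm A$ are invertible. Integration by parts gives
\begin{equation}\label{adj}
G_-A=-A^*G_-,\qquad G_-BG_+=-A^*G_+ .
\end{equation}
Substituting \eqref{param2} into \eqref{Grel},
\[
\Gr=G_+A^2(1-A^2)^{-1}-\sigma Z,\qquad Z=G_-A(1-A^2)^{-1}.
\]
The first relation in \eqref{adj} implies $Z^*=-Z$, so $\Tr\sigma Z$ is purely imaginary. Since $\Gr$ is self-adjoint,
\begin{equation}\label{side1}
\Tr\Gr={\rm Re}\Tr G_+A^2(1-A^2)^{-1}.
\end{equation}

On the other hand, $A$ is analytic in $s$ in trace norm (appendix \ref{a:gap}). From $\partial_sG_-=-\frac12(G_-G_++G_+G_-)$ we get $\partial_sA=-\frac12(AG_++BG_+G_-)$. In particular $BG_+G_-$ is trace class, and
\[
\frac{\partial_s\Delta}{\Delta}=-\frac12\Tr(1+A)^{-1}AG_+-\frac12\Tr(1+A)^{-1}BG_+G_- .
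\]
By \eqref{adj},
\[
G_-(1+A)^{-1}BG_+=(1-A^*)^{-1}G_-BG_+=-(1-A^*)^{-1}A^*G_+ ,
\]
which is also trace class. Two bounded operators $P,Q$ satisfy $\Tr PQ=\Tr QP$ whenever both products are trace class \cite[Ch.~3]{Simon}. We may therefore move the last factor $G_-$ to the front. Since $\Delta$ is real,
\[
\frac{\partial_s\Delta}{\Delta}=\frac12{\rm Re}\Tr G_+A\big[(1-A)^{-1}-(1+A)^{-1}\big]={\rm Re}\Tr G_+A^2(1-A^2)^{-1}.
\]
Comparison with \eqref{side1} gives $\partial_s\Delta/\Delta=\Tr\Gr$.

\emph{Step 4: absence of zeros.} By Lemma \ref{l:gap}, $\Delta\to1$ as $\xi\to\infty$. If $\Delta$ had a largest zero $\xi_0>0$, then for $\xi>\xi_0$
\[
\log\Delta(\xi)=-\int_\xi^\infty2\xi'\Tr\Gr(\xi')\,d\xi' .
\]
By \eqref{tn} the right side stays bounded as $\xi\downarrow\xi_0$, which is a contradiction. Hence $\Delta>0$ everywhere and \eqref{trace} holds. The same integral gives the bound on $\log\Delta$.

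\emph{Step 5: the energy.} The spectral theorem gives $(\sqrt{H_S})_\Lambda=\frac2\pi\int_0^\Lambda(1-\xi^2G_S)\,d\xi$. Thus
\[
\mathcal D_\Lambda=-\frac2\pi\int_0^\Lambda\xi^2\Gr\,d\xi ,
\]
which converges in trace norm by \eqref{tn}. Also $(\sqrt{H_S})_\Lambda u\to\sqrt{H_S}\,u$ for $u\in D(\sqrt{H_S})$, which identifies the limit. Finally, \eqref{trace} gives $E=-\frac1{2\pi}\int_0^\infty\xi\,\partial_\xi\log\Delta\,d\xi$. An integration by parts, whose boundary terms vanish, yields \eqref{TGTG}.
\end{proof}

Equation \eqref{trace} shows that $\Delta$ does not depend on the cutoffs. The last bound of the theorem shows that $|E|$ is controlled by the gap alone, whatever horizons or other features lie outside it. Further bodies can be added one at a time, regarding those already present as a single body.

The other powers considered in \cite{HSW,HS} follow in the same way. For non-integer $p>0$, $q=\lfloor p\rfloor$ and $\nu\ge0$,
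\[
\nu^p=-\frac{\sin\pi p}{\pi}\int_0^\infty s^p\Big[\frac1{\nu+s}-\sum_{k=0}^q\frac{(-\nu)^k}{s^{k+1}}\Big]ds .
\]
On $\bigcap_SD(H_S^{q+1})$ the polynomial terms cancel in the alternating sum, because they are the large-$s$ expansion of the exponentially small $\Gr$. On that domain, $H_{12}^p-H_1^p-H_2^p+H_0^p$ thus agrees with a trace-class operator of trace $\frac{2p}\pi\sin(\pi p)\int_0^\infty\xi^{2p-1}\log\Delta\,d\xi$.

The sign rule familiar in flat space \cite{KK06,RKE} also extends to every background.

\begin{corollary}
Let all four operators be non-negative. If $H_1,H_2\ge H_0$ or $H_1,H_2\le H_0$ as quadratic forms, then $E\le0$. If $H_1\ge H_0\ge H_2$, then $E\ge0$.
\end{corollary}

\begin{proof}
By \eqref{Tdef}, $T_j$ has the sign of $D_j$, which is the sign of $H_j-H_0$. The nonzero eigenvalues of $T_1G_0T_2G_0$ are those of $\pm|T_1|^{1/2}G_0|T_2|G_0|T_1|^{1/2}$, with the plus sign in the first case and the minus sign in the second. In the second case $\Delta\ge1$. In the first, the largest eigenvalue is continuous in $\xi$, tends to zero at infinity, and never equals $1$ because $\Delta>0$. Hence $\Delta\le1$.
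\end{proof}

To recover parallel plates, take $M=\R$ and $\cL=-\partial_z^2+V(z)$, with plate 1 on the left. Let $f_\pm$ be the real solutions of $(\cL+\xi^2)f=0$ selected by $H_0$ at $\pm\infty$, with $f_+f_-'-f_+'f_-=1$. In the gap, $D_1=-r_1|f_+\rangle\langle f_+|$ and $D_2=-r_2|f_-\rangle\langle f_-|$, where $r_j$ are the reflection coefficients relative to the background. Since $\langle f_+,Bf_-\rangle=-\langle f_-,Bf_+\rangle=1$, Lemma \ref{l:det} gives $\Delta=1-r_1r_2$. Replacing $\xi^2$ by $\xi^2+k_\parallel^2$ in \eqref{TGTG} and integrating with $d^2k_\parallel/(2\pi)^2$, the energy per unit area is
\begin{equation}
\frac1{4\pi^2}\int_0^\infty d\xi\,\xi^2\log(1-r_1r_2),
\end{equation}
whether or not $V$ is transparent. For the kink this is the formula of \cite{MCS1,CGMS}. As in those works, and unlike in \cite{SS}, the prefactor is $1/4\pi^2$ and no sum over bound states has to be added.

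\section{Casimir force along a domain wall}\label{s:force}

Let now $M=\R^2\times\R$, with coordinates $(x_\parallel,z)$, and
\begin{equation}
H_0=-\nabla_\parallel^2+h,\qquad h=-\partial_z^2+V(z).
\end{equation}
We assume that $V$ is smooth and bounded, that $h$ has a normalized zero mode $\psi(z)>0$, and that the rest of its spectrum lies in $[1,\infty)$. The value $1$ is a choice of units. The sine-Gordon wall corresponds to
\[
V=1-2\sech^2z,\qquad \psi=\sech z/\sqrt2 .
\]
Other walls, such as those of the $\phi^4$ and $\phi^6$ models, are included. We also regard $\psi$ as a function on $\R^3$, to be paired only with functions of bounded support.

A compact body $j$ is said to \emph{pin} the wall if for every ball $\Omega\subset\R^3$
\begin{equation}\label{pin}
\|u\|^2_{L^2(\Omega)}\le C_\Omega\,\langle u,H_ju\rangle,\qquad u\in D(H_j).
\end{equation}
For example, consider the sine-Gordon wall and a $\delta\delta'$ plate on a compact smooth oriented surface $\Sigma$, possibly with an edge. Let $\mathbf n$ be the normal pointing to its $+$ side. Kurasov's conditions \cite{Kurasov,SS} are $u_+=\alpha u_-$ and $\partial_{\mathbf n}u_+=\beta u_-+\alpha^{-1}\partial_{\mathbf n}u_-$, where
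\[
\alpha=\frac{1+w/2}{1-w/2},\qquad \beta=\frac{v}{1-w^2/4},\qquad w\ne\pm2 .
\]
The quadratic form, defined on the $u\in H^1(\R^3\setminus\Sigma)$ with $u_+=\alpha u_-$, is
\begin{align*}
&\int_{\R^3\setminus\Sigma}\big(|\nabla u|^2+V|u|^2\big)+\alpha\beta\int_\Sigma|u_-|^2\\
&\qquad=\int_{\R^3\setminus\Sigma}\psi^2\Big|\nabla\frac u\psi\Big|^2+\int_\Sigma\frac{v+2w\,n_z\tanh z}{(1-w/2)^2}\,|u_-|^2 .
\end{align*}
The equality follows by integrating ${\rm div}(|u|^2\nabla\psi/\psi)$; its planar version is in \cite{CGMS}. If $v>0$ and $v\ge2|w|$, the surface coefficient is strictly positive. A sequence violating \eqref{pin} would then converge in a ball containing $\Sigma$, by Rellich's theorem, to a nonzero function $u$ with $u/\psi$ locally constant and $u_\pm=0$. This is impossible, so the plate pins the wall, wherever it is placed. The same argument applies to Dirichlet plates and to nonzero bounded potentials $W\ge0$ of compact support.

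Keep body 1 fixed and translate body 2 by a distance $d$ parallel to the wall. This motion is a symmetry of the background. The self-energies do not change, so $F=-dE/dd$ is the whole force in that direction. Below, $K_0,K_1$ are modified Bessel functions and $\gamma$ is Euler's constant.

\begin{theorem}\label{th:wall}
Let two compact bodies pin the wall. There are lengths $a_1,a_2>0$, each defined by the corresponding one-body problem, such that for all large $d$ one has $H_{12}\ge0$ and
\begin{equation}\label{resum}
E=\frac1{2\pi}\int_0^{d^{-1/2}}\!\!d\xi\,\log\Big[1-\frac{K_0(\xi d)^2}{\ell_1\ell_2}\Big]+O(d^{-2}),\qquad \ell_j=\log\frac{2e^{-\gamma}}{a_j\xi}.
\end{equation}
With $\lambda_j=\log(16d/a_j)$,
\begin{equation}\label{law}
E=-\frac{\pi}{8\,d\,\lambda_1\lambda_2}\Big[1+O\Big(\frac1{\log^2d}\Big)\Big],\qquad
F=-\frac{\pi}{8\,d^2\lambda_1\lambda_2}\Big[1+O\Big(\frac1{\log d}\Big)\Big].
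\end{equation}
\end{theorem}

The proof needs the response of one body at low frequency. Enclose body $j$ in an open ball $\Omega_j$ that moves with it, and take $\chi_j\in C_c^\infty(\Omega_j)$. Let $\Pi_j$ be the orthogonal projection in $L^2(\Omega_j)$ onto the solutions of $(\cL+\xi^2)u=0$ in $\Omega_j$. Put
\[
\hat T_j=\Pi_jT_j\Pi_j,\qquad \tau_j=\langle\psi,\hat T_j\psi\rangle,\qquad L=\log(1/\xi).
\]
The next lemma is proved in appendix \ref{a:low}. Related expansions for black boxes in the plane are given in \cite{CD}.

\begin{lemma}\label{l:low}
If body $j$ pins the wall, then $\|\hat T_j\|$ is bounded uniformly in $\xi>0$. There is $a_j>0$ such that, as $\xi\to0$,
\[
\|\hat T_j\psi\|=O(1/L),\qquad \frac{2\pi}{\tau_j}=\log\frac{2e^{-\gamma}}{a_j\xi}+O(\xi^2L^3).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:wall}]
Write $x=\xi d$. The notation $P=O^*(Q)$ means $|P|+d\,|\partial_dP|\le CQ$, with the derivative taken at fixed $\xi$. For operators the Hilbert--Schmidt norm is understood. The constant $c>0$ may decrease from line to line.

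\emph{Step 1: propagation between the bodies.} Let $\Gamma:L^2(\Omega_2)\to L^2(\Omega_1)$ be the restriction of $G_0$. The ranges of $\Gamma$ and $\Gamma^*$ consist of solutions, so $\Gamma=\Pi_1\Gamma\Pi_2$ and
\[
\Delta=\det(1-\hat T_1\Gamma\hat T_2\Gamma^*).
\]
Identify the translates of $\Omega_2$ with each other. Then only $\Gamma$ depends on $d$.

In the parallel variables, $G_0$ has the operator-valued kernel $\frac1{2\pi}K_0(\rho\sqrt{h+\xi^2})$, where $\rho=|x_\parallel-x_\parallel'|$. Between the two balls, $\rho=d+O(1)$ and $\partial_d\rho=1+O(d^{-2})$. The zero mode contributes $\frac1{2\pi}K_0(\xi\rho)\psi(z)\psi(z')$, and
\[
|\partial_\rho^iK_0(\xi\rho)|\le C\rho^{-i}e^{-\xi\rho/2},\qquad i=1,2 .
\]
For the rest of the spectrum we use that $1_I(h+1)^{-1}$ is Hilbert--Schmidt for bounded intervals $I$, together with
\[
\sup_{\nu\ge1}\,(\nu+1)\big|\partial_\rho^iK_0(\rho\sqrt{\nu+\xi^2})\big|\le Ce^{-\rho(1+\xi)/4},\qquad i=0,1,\quad\rho\ge1 .
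\]
It follows that
\begin{equation}\label{split}
\Gamma=k\,|\psi\rangle\langle\psi|+\cE,\qquad k=\frac{K_0(x)}{2\pi}=O^*(\kappa),\qquad \cE=O^*(\varepsilon),
\end{equation}
where $\kappa=(1+\log_+(1/x))e^{-cx}$ and $\varepsilon=e^{-cx}/d$.

For $\xi\ge d^{-1/2}$ we have $x\ge\sqrt d$. Then \eqref{split} and the boundedness of $\hat T_j$ give $\Delta>0$ and $\log\Delta=O^*(e^{-cx})$. These frequencies contribute $O(e^{-c\sqrt d})$ to both $E$ and $F$.

\emph{Step 2: reduction to a $2\times2$ determinant.} Let $\xi\le d^{-1/2}$, so that $L\ge\frac12\log d$ and $\kappa\le CL$. On $L^2(\Omega_1)\oplus L^2(\Omega_2)$ define
\[
\mathbf T=\hat T_1\oplus\hat T_2,\qquad \mathbf E=\begin{pmatrix}0&\cE\\ \cE^*&0\end{pmatrix},\qquad \Psi(c_1,c_2)=(c_1\psi,c_2\psi).
\]
With $\sigma_x$ the first Pauli matrix,
\[
\Delta=\det\big(1+\mathbf{TE}+k\,\mathbf T\Psi\sigma_x\Psi^*\big)=\det(1+\mathbf{TE})\,\det(1+k\sigma_x\Theta),
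\]
where
\[
\Theta=\Psi^*(1+\mathbf{TE})^{-1}\mathbf T\Psi={\rm diag}(\tau_1,\tau_2)-(\mathbf T\Psi)^*\,\mathbf E(1+\mathbf{TE})^{-1}\,\mathbf T\Psi .
\]
The first factor of $\Delta$ is $\det(1-\hat T_1\cE\hat T_2\cE^*)=1+O^*(\varepsilon^2)$. By Lemma \ref{l:low}, the last term of $\Theta$ is $O^*(\varepsilon/L^2)$, and $\tau_j=2\pi/\ell_j+O(\xi^2L)$. Therefore
\begin{equation}\label{2x2}
\det(1+k\sigma_x\Theta)=\Delta_0+O^*\Big(\frac{\kappa\varepsilon}{L^2}+\kappa^2\xi^2\Big),\qquad \Delta_0=1-\frac{K_0(x)^2}{\ell_1\ell_2}.
\end{equation}

The main term $\Delta_0$ vanishes as $\xi\to0$, so a lower bound is needed. We have $K_0(x)\le\log_+(1/x)+C$ and $\ell_j=\log(1/x)+\log d+O(1)$. Hence $\ell_j-K_0(x)\ge c\log d$ for $0<x\le\sqrt d$, and
\begin{equation}\label{lower}
\Delta_0\ge1-\frac{K_0(x)}{\ell_1}\ge\frac{c\log d}{L},\qquad d\,|\partial_d\Delta_0|=\frac{2xK_0K_1}{\ell_1\ell_2}\le\frac CL\le C\Delta_0 .
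\end{equation}
Divide the error in \eqref{2x2} by $\Delta_0$, and use $\xi=x/d$ and $L\le\log d+\log_+(1/x)$. The result is $\Delta=\Delta_0\,[1+O^*(e^{-cx}/d)]$, uniformly down to $\xi=0$.

Thus $\Delta>0$ for all $\xi>0$ once $d$ is large, and Theorem \ref{th:main} gives $H_{12}\ge0$. Integrating the logarithm yields \eqref{resum}. The bounds on $\partial_d$ allow differentiation of \eqref{TGTG} under the integral, and give
\begin{equation}\label{Fint}
F=-\frac1{\pi d^2}\int_0^{\sqrt d}\frac{xK_0(x)K_1(x)}{\ell_1\ell_2\,\Delta_0}\,dx+O(d^{-3}).
\end{equation}

\emph{Step 3: expansion in logarithms.} Put $y=\log(8e^\gamma x)$, so that $\ell_j=\lambda_j-y$. For $0<x\le\sqrt d$ we have $\ell_j\ge c\log d$, and hence
\[
\frac1{\ell_j}=\frac1{\lambda_j}+\frac y{\lambda_j^2}+O\Big(\frac{y^2}{\log^3d}\Big).
\]
By \eqref{lower}, $1/\Delta_0\le C(1+|y|)$. Using $|\log(1-u)+u|\le u^2/(1-u)$ for $0\le u<1$,
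\[
\log\Delta_0=-\frac{K_0(x)^2}{\lambda_1\lambda_2}\Big[1+y\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)\Big]+O\Big(\frac{(1+|y|)^6e^{-cx}}{\log^4d}\Big).
\]
The integral \cite[6.576.4]{GR}
\[
\int_0^\infty x^pK_0(x)^2dx=\frac{2^{p-2}\,\Gamma\big(\frac{1+p}2\big)^4}{\Gamma(1+p)},
\]
in which $\Gamma$ is Euler's function, equals $\pi^2/4$ at $p=0$. Its logarithmic derivative there is $-\gamma-3\log2$, so $\int_0^\infty yK_0^2\,dx=0$. Substitution in \eqref{resum} gives the first formula in \eqref{law}. The second follows from \eqref{Fint} and the same bounds, since $\int_0^\infty xK_0K_1\,dx=\frac12\int_0^\infty K_0^2\,dx=\pi^2/8$.
\end{proof}

In particular, any two finite $\delta\delta'$ plates with $v_j>0$ and $v_j\ge2|w_j|$ attract at large separation along the sine-Gordon wall, and
\[
\lim_{d\to\infty}\,(d\log^2d)\,E=-\frac\pi8 .
\]
This holds for all shapes, orientations and heights above or below the wall. It contrasts with the exponentially small interaction of infinite plates moved away from the wall \cite{MCS2,CGMS}.

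The limit is approached slowly when the coupling is weak, and \eqref{resum} or \eqref{law} should then be used instead. For a potential $W\ge0$, the operator $T_j$ acts between solutions as the usual $W-WG_jW$ (appendix \ref{a:low}). Inserting \eqref{low} in this expression and inverting the rank-one term gives $\log(1/a_j)=2\pi/\!\int W\psi^2+O(1)$ as the amplitude of $W$ tends to zero.

\section{Conclusions}\label{s:concl}

The \textit{TGTG} formula holds for a scalar field in every static background, for any stable local bodies separated by a compact gap. Weakness, transparency and the existence of scattering states play no role, because the transfer operators can be built from one-body Green's functions in the gap. The same determinant decides whether the two-body system is stable.

On the sine-Gordon wall the formula gives a long-range attraction between finite bodies, $E\sim-\pi/(8d\log^2d)$. Up to an error $O(d^{-2})$, each body enters only through its length $a_j$.

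These results concern the quadratic fluctuation theory with frequency-independent couplings. Backreaction on the wall is not included; a model in which plates produce none at the classical level is described in \cite{MCS2}. Theorem \ref{th:wall} does not cover bodies that leave the zero mode unpinned, and its error constants are not uniform in the bodies. The force between unpinned bodies, and the extension to rotating spacetimes, are left open.

\appendix

\section{Proof of Lemma \ref{l:gap}}\label{a:gap}

Let $U'\subset U$ be a compact neighbourhood of $\supp d\chi$, and choose a real $\eta\in C_c^\infty(U)$ equal to $1$ near $U'$. Put $\varphi=\frac12\min\{1,{\rm dist}(\cdot,\supp d\eta)\}$, with the distance measured in $U$. Then $|\nabla\varphi|\le\frac12$, and $\varphi\ge2c$ on $U'$ for some $c>0$.

Let $(\cL+\xi^2)u=0$ in $U$, and set $\theta=\eta e^{\xi\varphi}$. Pairing the equation with $\theta^2u$ gives Agmon's identity
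\[
\int\big(|\nabla(\theta u)|^2+(V+\xi^2)\theta^2|u|^2\big)d\mu=\int|\nabla\theta|^2|u|^2d\mu .
\]
Since $\varphi=0$ on $\supp d\eta$, we have $|\nabla\theta|^2\le2|\nabla\eta|^2+\frac12\xi^2\theta^2$. For large $\xi$ it follows that
\[
\|u\|_{L^2(U')}\le Ce^{-2c\xi}\|u\|_{L^2(U)} .
\]
For bounded $\xi$ this inequality is trivial. Interior elliptic estimates cost only powers of $1+\xi$, so $\|Bu\|_{H^N}\le C_Ne^{-c\xi}\|u\|_{L^2(U)}$ for every $N$. The embedding into $L^2$ of the $H^N$ functions supported in a fixed compact set has singular values $O(k^{-N/n})$. Taking $N\ge nr$ proves the lemma.

The elliptic estimates are also locally uniform for complex $s=\xi^2$. Hence $A$ is locally bounded in trace norm near the positive $s$ axis. Being weakly analytic, it is analytic in trace norm.

\section{Proof of Lemma \ref{l:low}}\label{a:low}

We drop the index on $\chi,B,T,\Omega,\tau$, and put $s=\xi^2$. Estimates of functions and operators are in $L^2$ of an arbitrary fixed ball, unless stated otherwise.

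The part of $G_0$ orthogonal to the zero mode has norm at most $1$. The zero-mode parts of $G_0$ and $G_0^2=-\partial_sG_0$ have kernels $\psi(z)\psi(z')$ times $K_0(\xi\rho)/2\pi$ and $\rho K_1(\xi\rho)/4\pi\xi$, respectively. For $\xi\le\frac12$, the expansions of the Bessel functions give
\begin{equation}\label{low}
G_0=\frac L{2\pi}|\psi\rangle\langle\psi|+O(1),\qquad G_0^2=\frac1{4\pi s}|\psi\rangle\langle\psi|+O(L).
\end{equation}
If $p$ is supported in a ball and $u=G_jp$, then $\langle u,H_ju\rangle\le\langle u,p\rangle$. The pinning condition \eqref{pin} therefore gives
\begin{equation}\label{Gj}
G_j=O(1)\qquad\text{uniformly in }\xi>0 .
\end{equation}

\emph{Boundedness.} Let $u,u'$ solve the background equation in $\Omega$. Then $Bu=(H_0+s)\chi u$, so $G_0Bu=\chi u$, and likewise $\langle Bu',u\rangle=0$. By \eqref{Tdef},
\begin{equation}\label{Tform}
\langle u',Tu\rangle=\langle Bu',(G_0-G_j)Bu\rangle=-\langle Bu',\bchi u+G_jBu\rangle .
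\end{equation}
For a potential, $G_0-G_j=G_0(W-WG_jW)G_0$, so the middle expression is $\langle u',(W-WG_jW)u\rangle$. In general, \eqref{Gj}, \eqref{Tform} and interior estimates bound $\|\hat T\|$ for $\xi\le1$. For $\xi\ge1$ the bound was given after \eqref{Tdef}.

\emph{Smallness on the zero mode.} Define
\[
f=B\psi,\qquad \Phi=\bchi\psi+G_jf,\qquad t=-\langle f,\Phi\rangle .
\]
Here $f$ is real, smooth, compactly supported and independent of $\xi$, and $t$ is real. For $p$ supported in a fixed ball, \eqref{glue} gives
\begin{equation}\label{charge}
\bchi G_jp=G_0b,\qquad b=\bchi p-BG_jp,\qquad \langle\psi,b\rangle=\langle\Phi,p\rangle .
\end{equation}
By \eqref{Gj} and interior estimates, both $b$ and $\bchi G_jp$ are $O(\|p\|)$. The first formula in \eqref{low} then forces $\langle\psi,b\rangle=O(\|p\|/L)$. As $p$ is arbitrary, $\Phi=O(1/L)$.

The function $\psi(z)I_0(\xi|x_\parallel|)$ solves the background equation, and differs from $\psi$ by $O(s)$ in $C^1(\Omega)$. Using it in \eqref{Tform} we obtain
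\begin{equation}\label{small}
\|\hat T\psi\|=O(1/L),\qquad \tau=t+O(s).
\end{equation}

\emph{Leading term.} Fix $p$ of compact support outside $\overline\Omega$, with $\langle\psi,p\rangle=1$. On $\Omega$, the function $G_0p$ is a solution and equals $\frac L{2\pi}\psi+O(1)$. By \eqref{LS}, \eqref{low} and \eqref{small},
\[
\langle p,G_jp\rangle=\langle p,G_0p\rangle-\langle G_0p,\hat TG_0p\rangle=\frac L{2\pi}-\frac{L^2}{4\pi^2}\,\tau+O(1).
\]
The left side is bounded by \eqref{Gj}. Hence $\tau$ and $t$ both equal $2\pi/L+O(L^{-2})$.

\emph{The length $a_j$.} Differentiating the definition of $t$ gives $dt/ds=\|G_jf\|^2$, with the norm taken over all of $\R^3$. Apply \eqref{charge} with $p=f$, for which $\langle\psi,b\rangle=-t$. By \eqref{Gj} and the second formula in \eqref{low},
\[
\frac{dt}{ds}=\|\bchi G_jf\|^2+O(1)=\langle b,G_0^2b\rangle+O(1)=\frac{t^2}{4\pi s}+O(L).
\]
Dividing by $t^2\sim4\pi^2/L^2$ gives
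\[
\frac d{ds}\Big(\frac{2\pi}t-L\Big)=O(L^3),
\]
which is integrable at $s=0$. Thus $2\pi/t-L$ has a finite real limit, which we write as $\log(2e^{-\gamma}/a_j)$, and the remainder is $O(sL^3)$. By \eqref{small}, replacing $t$ by $\tau$ adds an error $O(sL^2)$. This completes the proof.

\end{document}
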